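\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\Ldim}{\mathrm{Ldim}}

\title{Tight Inapproximability of VC Dimension and \\ Littlestone's Dimension via Random Set Containment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manurangsi (ITCS 2023) proved that, under Gap-ETH or the Strongish Planted Clique Hypothesis, no polynomial-time algorithm approximates the VC Dimension or Littlestone's Dimension of an explicit concept class to within $o(\log n)$. We give a short, self-contained proof. Points and concepts are random subsets of the vertices of a graph, and labels are determined by containment. The analysis rests on the fact that every set either contains, or is contained in, a set of a prescribed size. It uses neither hardness results for Biclique nor dispersers. The same construction gives the other approximation ratios and running time lower bounds of that paper.
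\end{abstract}

\section{Introduction}

The VC Dimension~\cite{VC71} of a concept class controls how many samples are needed to PAC learn it, and its Littlestone's Dimension~\cite{Lit88} is the number of mistakes needed to learn it online. Suppose that the class is written out as a binary matrix of size $n$. Both dimensions are then at most $\log n$, so a $(\log n)$-approximation is trivial, and both can be computed in time $n^{O(\log n)}$.

Papadimitriou and Yannakakis~\cite{PY96} and Frances and Litman~\cite{FL98} gave evidence that exact computation needs superpolynomial time. Manurangsi and Rubinstein~\cite{MR17} extended this to small constant approximation factors. Manurangsi~\cite{Man23} then showed that even the trivial ratio is optimal up to a constant.

That proof reduces from an unbalanced Biclique problem, and most of the work lies in showing that this problem is hard. From 3SAT, it invokes a theorem of Chalermsook et al.~\cite[Theorem 5.13]{CCK20}. This theorem builds on a count of bicliques among partial assignments~\cite{Man17}, which needs a three-way classification of the variables and a birthday estimate. From Planted Clique, the proof uses two different graph products, one of them analyzed with a disperser lemma from~\cite{MRS21}. We show that a single elementary construction can replace all of these.

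\subsection{Our Contributions}

We reprove the main theorem of~\cite{Man23}. The hypotheses are stated in Section~\ref{sec:prelim}, and all of them refer to randomized algorithms.

\begin{theorem}[{\cite{Man23}}] \label{thm:main}
Assume Gap-ETH or the Strongish Planted Clique Hypothesis. Then neither VC Dimension nor Littlestone's Dimension has a polynomial-time $o(\log n)$-approximation algorithm.
\end{theorem}

The five companion theorems of that paper follow by changing one parameter.

\begin{theorem}[{\cite{Man23}}] \label{thm:rest}
There is a constant $\xi > 0$ such that the following hold for both dimensions.
\begin{enumerate}
\item[(a)] ETH rules out a polynomial-time $o(\log n / (\log\log n)^{\xi})$-approximation.
\item[(b)] Gap-ETH rules out an $O(1)$-approximation in time $n^{o((\log n)^{1/3})}$.
\item[(c)] ETH rules out an $O(1)$-approximation in time $n^{o((\log n)^{1/3} / (\log\log n)^{\xi})}$.
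\item[(d)] The Planted Clique Hypothesis rules out a polynomial-time $O(1)$-approximation.
\item[(e)] The Strongish Planted Clique Hypothesis rules out an $O(1)$-approximation in time $n^{o(\log n)}$.
\end{enumerate}
\end{theorem}

The only outside result we use is Dinur's PCP theorem (with sparsification). As in~\cite{Man23}, it is needed only for (a) and (c).

Refutations of ETH and Gap-ETH have recently been announced; see~\cite{MIT26}. They would make the statements that assume these two hypotheses vacuous, and we make no use of them. We prove the underlying reductions unconditionally, and Section~\ref{sec:conclusion} records what they give under a weaker hypothesis.

\subsubsection{Reduction via Set Containment}

Following~\cite{Man23}, we treat both dimensions at once through a gap problem.

\begin{definition}[$r$-Gap $\VC$-$\Ldim$]
The input is a concept class $\C$ and an integer $d$. The task is to tell (YES) $\VC(\C) \geq d$ from (NO) $\Ldim(\C) < d/r$.
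\end{definition}

Since $\VC(\C) \leq \Ldim(\C)$, an $r$-approximation of either dimension solves this problem: compare its output with $d/r$. Theorems~\ref{thm:main} and~\ref{thm:rest} come from the next two reductions. Each takes the integer $r$ as part of its input and errs with probability $o(1)$.

\begin{theorem} \label{thm:sat}
For every $\mu \in (0,1)$ there is $\eps > 0$ such that, for $1 \leq r \leq \eps m$, the $(1,1-\mu)$-Gap 3SAT problem with $m$ clauses reduces to $r$-Gap $\VC$-$\Ldim$ in time $2^{O(m^{3/4} r^{1/4})}$.
\end{theorem}

\begin{theorem} \label{thm:pc}
For every $\delta \in (0,1)$ and $r \geq 1$, the $\delta$-Planted Clique problem on $N$ vertices reduces to $r$-Gap $\VC$-$\Ldim$ in time $N^{O(\sqrt{r})}$.
\end{theorem}

The hidden constants depend only on $\mu$ and $\delta$. In both reductions, a point is a random set $S$ of vertices, a concept is a random set $B$ of vertices, and the label can be 1 only if $S \subseteq B$. For soundness we only have to bound $\Pr[S \subseteq A]$ and $\Pr[A \subseteq B]$ for sets $A$ of one fixed size.

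The main saving is in Theorem~\ref{thm:sat}. There the points are random independent sets, and \emph{the concepts do not depend on the edges of the graph at all}. Their only role is to stop the points from spreading over too many vertices. A maximal matching then takes the place of the case analysis of~\cite{Man17}.

\paragraph{Relation to earlier work.}
Several ingredients are borrowed. Lemma~\ref{lem:learner} is a weaker form of the two-stage learner of~\cite[Section 3.1]{Man23}. Concepts indexed by subsets of $[d]$ appear in~\cite{MR17}. Sampling followed by a union bound is the method of the randomized graph product~\cite{BS92}, used for Biclique in~\cite{CCK20,MRS21,Man23}, and our sets for Planted Clique are the tuples of that product. The loss from forbidden pairs in Section~\ref{sec:sat} is the birthday effect exploited in~\cite{Man17}. Disjointness graphs were used for Biclique in~\cite{Man17b}, and measuring a set by its number of common neighbors is reminiscent of Lin's threshold graphs~\cite{Lin15}. What we add is the containment formulation with a single size threshold, and the asymmetric reduction from Independent Set that it permits.

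\subsection*{Organization}
Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:red} analyzes the construction. Sections~\ref{sec:sat} and~\ref{sec:pc} apply it to 3SAT and to Planted Clique. Section~\ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are in base 2. An $\alpha$-approximation algorithm outputs a number between $\mathrm{OPT}/\alpha(n)$ and $\mathrm{OPT}$. If it is randomized, we may assume that it succeeds with probability $0.99$, by taking a median of several runs. Passing to running maxima, we take ratios and time bounds to be non-decreasing. As in~\cite{Man23}, parameters are chosen from $\alpha$, so we assume that it is efficiently computable.\footnote{For an arbitrary $\alpha = o(\log n)$, use $r = \lfloor \eta m \rfloor$ or $r = \lfloor \eta \log^2 N \rfloor$ in the proof of Theorem~\ref{thm:main}, with $\eta > 0$ an arbitrarily small constant. The running times become $2^{O(\eta^{1/4} m)}$ and $N^{O(\sqrt{\eta} \log N)}$. This contradicts the usual forms of the hypotheses, which have a fixed constant in the exponent.}

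\subsection{VC Dimension and Littlestone's Dimension}

A concept class is a set $\C$ of functions $X \to \{0,1\}$, given as a matrix with $n = |X| \cdot |\C|$ entries. A set of points is \emph{shattered} if every labeling of it agrees with some concept. The largest size of a shattered set is $\VC(\C)$.

A (deterministic) online learner receives points one at a time. It predicts the label of each point and is then told the label given by a fixed unknown target in $\C$. The least worst-case number of mistakes of a learner is $\Ldim(\C)$. An adversary can force a mistake on every point of a shattered set, so $\VC(\C) \leq \Ldim(\C)$.

\subsection{Exponential Time Hypotheses}

The \emph{$(1,1-\mu)$-Gap 3SAT} problem asks to tell satisfiable 3CNF formulas from those in which every assignment satisfies fewer than $(1-\mu)m$ of the $m$ clauses. ETH~\cite{IPZ01} says that 3SAT on $N$ variables has no $2^{o(N)}$-time algorithm. Gap-ETH~\cite{Din16,MR17b} says the same of Gap 3SAT when each variable occurs a bounded number of times. Such formulas have $m = O(N)$, so the formulation used in~\cite{Man23} implies the following one.

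\begin{assumption}[Gap-ETH]
For some $\mu \in (0,1)$, $(1,1-\mu)$-Gap 3SAT has no $2^{o(m)}$-time algorithm.
\end{assumption}

\begin{theorem}[\cite{Din07,IPZ01}] \label{thm:pcp}
ETH implies that, for some $\mu \in (0,1)$ and $\upsilon > 0$, $(1,1-\mu)$-Gap 3SAT has no $2^{o(m/(\log m)^{\upsilon})}$-time algorithm.
\end{theorem}

\subsection{Planted Clique Hypotheses}

The \emph{$\delta$-Planted Clique} problem asks to tell (NO) a random graph from $\cG(N,1/2)$ from (YES) such a graph with a clique planted on $\lceil N^{\delta} \rceil$ random vertices. The answer must be correct with probability at least $2/3$ in each case.

\begin{assumption}[Planted Clique Hypothesis, e.g.~\cite{Jer92}]
For some $\delta \in (0,1)$, this problem has no polynomial-time algorithm.
\end{assumption}

\begin{assumption}[Strongish Planted Clique Hypothesis~\cite{MRS21}]
For some $\delta \in (0,1)$, this problem has no $N^{o(\log N)}$-time algorithm.
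\end{assumption}

\section{From Set Containment to VC/Littlestone's Dimension}
\label{sec:red}

The construction is given in Figure~\ref{fig:red}. It draws just enough sets for a hidden set $I$ to satisfy $S \subseteq I \subseteq B$ for some $S$ with each tag $i$ and some $B$ with each tag $Y$. The tags then produce a shattered set. If these inclusions are much less likely for every set of some size $q$, the matrix has no large all-ones submatrix, and the class is easy to learn.

\begin{figure}[h!]
\begin{framed}
\noindent\textbf{Input:} Distributions $\cS, \cB$ on subsets of a finite set $V$, numbers $a, b \geq 1$, and an integer $d \geq 1$.\\
\textbf{Output:} A concept class $\C$, built from independent draws as follows.
\begin{enumerate}
\item For each $i \in [d]$, draw $\lceil da \rceil$ sets $S \sim \cS$. Each gives a point $(i,S)$.
\item For each $Y \subseteq [d]$, draw $\lceil db \rceil$ sets $B \sim \cB$. Each gives a concept $c_{Y,B}$.
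\item Let $c_{Y,B}(i,S) = 1$ if and only if $i \in Y$ and $S \subseteq B$.
\end{enumerate}
\end{framed}
\caption{The containment class.}
\label{fig:red}
\end{figure}

Since $d + 1 \leq 2^d$, there are at most $4^d a$ draws from $\cS$ and at most $4^d b$ draws from $\cB$. In particular, $n \leq 16^d ab$.

\subsection{A Helpful Lemma}

\begin{lemma} \label{lem:learner}
If the matrix of $\C$ has no $t \times t$ all-ones submatrix, then $\Ldim(\C) \leq 2(t-1)$.
\end{lemma}

\begin{proof}
Predict 0 on every new point until $t$ mistakes have been made. (On a repeated point, give its known label.) At that moment $t$ distinct points are known to have label 1, so at most $t-1$ concepts are still consistent. From then on, follow any consistent concept. Each further mistake eliminates a concept other than the target, so there are at most $t-2$ of them.
\end{proof}

\subsection{The Reduction}

\begin{lemma} \label{lem:red}
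The class $\C$ of Figure~\ref{fig:red} has the following properties.
\begin{itemize}
\item (Completeness) Suppose that some $I \subseteq V$ satisfies
\[ \Pr_{S \sim \cS}[S \subseteq I] \geq 1/a \qquad\text{and}\qquad \Pr_{B \sim \cB}[I \subseteq B] \geq 1/b. \]
Then $\VC(\C) \geq d$ with probability at least $1 - 2(2/e)^d$.
\item (Soundness) Let $0 \leq q \leq |V|$ and $L \geq 1$ be integers with $\binom{|V|}{q} \leq 2^L$. Suppose that every $A \subseteq V$ of size $q$ satisfies
\[ \Pr_{S \sim \cS}[S \subseteq A] \leq 8^{-d}/a \qquad\text{and}\qquad \Pr_{B \sim \cB}[A \subseteq B] \leq 8^{-d}/b. \]
Then $\Ldim(\C) < 4L/d$ with probability at least $1 - 2^{1-L}$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(Completeness)} For each $i$, some draw $S_i$ with tag $i$ lies in $I$, except with probability $(1-1/a)^{\lceil da \rceil} \leq e^{-d}$. Likewise, for each $Y$, some draw $B_Y$ with tag $Y$ contains $I$, except with probability $e^{-d}$. The total failure probability is at most $(d+2^d)e^{-d} \leq 2(2/e)^d$. Now $S_i \subseteq I \subseteq B_Y$, so $c_{Y,B_Y}(i,S_i) = 1$ exactly when $i \in Y$. Hence the $d$ points $(i,S_i)$ are shattered.

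\textbf{(Soundness)} Let $t = \lceil 2L/d \rceil$. A fixed $q$-set contains $t$ of the draws from $\cS$ with probability at most
\[ (4^d a)^t \, (8^{-d}/a)^t = 2^{-dt} \leq 2^{-2L}. \]
The same bound holds for the probability that it lies in $t$ of the draws from $\cB$. So, except with probability $2^{1-L}$, neither event occurs for any $q$-set.

In that case there is no $t \times t$ all-ones submatrix. Indeed, given one, let $U$ be the union of its $t$ sets $S$. Then $U$ lies in each of its $t$ sets $B$. If $|U| \leq q$, a $q$-set containing $U$ contains $t$ draws from $\cS$. If $|U| > q$, a $q$-subset of $U$ lies in $t$ draws from $\cB$. Both are excluded, so Lemma~\ref{lem:learner} gives $\Ldim(\C) \leq 2(t-1) < 4L/d$.
\end{proof}

To obtain an instance of $r$-Gap $\VC$-$\Ldim$, it therefore suffices to take $d^2 \geq 4Lr$.

\section{Hardness from (Gap-)ETH}
\label{sec:sat}

\subsection{Random Independent Sets}

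\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Start with the textbook reduction to Independent Set. The graph has a triangle for each clause, with one vertex per literal (repeating literals in short clauses), and an edge between any two contradictory literals. Its vertex set $V$ has size $3m$. A satisfying assignment gives an independent set of size $m$. Conversely, an independent set consists of consistent literals from distinct clauses, so in the NO case it has size less than $(1-\mu)m$. Set
\[ L = 3m, \qquad d = \left\lceil \sqrt{4Lr} \right\rceil, \qquad k = \left\lfloor \sqrt{\frac{\mu m}{18 d}} \right\rfloor, \qquad p = \frac1k, \qquad q = m + 3dk. \]
Then $18dk^2 \leq \mu m$, so $q < 3m$. Also $k \geq 2$ if $\eps$ is small enough. We will use that $1/4 \leq (1-1/j)^j \leq 1/2$ for all $j \geq 2$.

Let $R \subseteq V$ contain each vertex independently with probability $p$. Apply Figure~\ref{fig:red} with
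\[ S = \begin{cases} R & \text{if $R$ is an independent set,} \\ V & \text{otherwise,} \end{cases} \qquad B = V \setminus R, \qquad a = (1-p)^{-2m}, \qquad b = (1-p)^{-m}, \]
using a fresh $R$ for every draw. The size is at most $16^d ab \leq 2^{4d + 6m/k} = 2^{O(\sqrt{md})} = 2^{O(m^{3/4} r^{1/4})}$, and the running time is polynomial in this bound. It remains to check the conditions of Lemma~\ref{lem:red}.

\textbf{(Completeness)} Let $I$ be an independent set of size $m$. If $R \subseteq I$ then $S = R$, so $\Pr[S \subseteq I] \geq (1-p)^{2m} = 1/a$. Also $\Pr[I \subseteq B] = (1-p)^m = 1/b$.

\textbf{(Soundness)} Let $|A| = q$. First,
\[ \Pr[A \subseteq B] = (1-p)^{q} = (1-p)^{3dk}/b \leq 8^{-d}/b. \]
Next, take a maximal matching inside $A$. The unmatched vertices of $A$ form an independent set, so the matching has at least $(q - (1-\mu)m)/2 \geq \mu m/2 \geq 9dk^2$ edges. Since $A \neq V$, the event $S \subseteq A$ requires that $R$ avoid $V \setminus A$ and contain no edge of the matching. These requirements involve disjoint sets of vertices, so
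\[ \Pr[S \subseteq A] \leq (1-p)^{2m - 3dk} \, (1-p^2)^{9dk^2} \leq 4^{3d} \cdot 2^{-9d} / a = 8^{-d}/a. \qedhere \]
\end{proof}

\subsection{Choosing the Gap}

\begin{proof}[Proof of Theorem~\ref{thm:main} under Gap-ETH, and of Theorem~\ref{thm:rest}(a)--(c)]
Given an $\alpha$-approximation algorithm with $\alpha(n) = o(\log n)$, apply Theorem~\ref{thm:sat} with $r = \lceil \alpha(2^m) \rceil = o(m)$. The reduction takes time $2^{o(m)}$, so $n \leq 2^m$ and $\alpha(n) \leq r$ for large $m$. The algorithm therefore solves Gap 3SAT. If it runs in polynomial time, the total time is $2^{o(m)}$, which contradicts Gap-ETH.

For the other claims, let $\xi = 4\upsilon$ with $\upsilon$ from Theorem~\ref{thm:pcp}. In (a) we have $r = o(m/(\log m)^{4\upsilon})$, so the total time is $2^{o(m/(\log m)^{\upsilon})}$. In (b) and (c) we have $r = O(1)$ and $\log n = O(m^{3/4})$, so the total times are $2^{o(m)}$ and $2^{o(m/(\log m)^{\xi})}$ respectively. Thus (b) follows from Gap-ETH, and (a) and (c) from Theorem~\ref{thm:pcp}.
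\end{proof}

\section{Hardness from the Planted Clique Hypotheses}
\label{sec:pc}

\subsection{Random Common Neighborhoods}

\begin{proof}[Proof of Theorem~\ref{thm:pc}]
Let $V$ be the vertex set of the input graph and let $\kappa = \lceil N^{\delta} \rceil$. For $U \subseteq V$, let $\Gamma(U)$ be the set of vertices that are equal or adjacent to each vertex of $U$. Note that $A \subseteq \Gamma(U)$ if and only if $U \subseteq \Gamma(A)$. Set
\[ q = \lceil 3 \log N \rceil, \qquad L = q^2, \qquad d = \left\lceil \sqrt{4Lr} \right\rceil, \qquad \ell = \left\lceil \frac{6d}{\delta \log N} \right\rceil = O(\sqrt{r}). \]
Then $\binom{N}{q} \leq N^q \leq 2^L$. Let $R$ consist of $\ell$ independent uniform samples from $V$. Apply Figure~\ref{fig:red} with
\[ S = R, \qquad B = \Gamma(R), \qquad a = b = (N/\kappa)^{\ell}, \]
again using a fresh $R$ for every draw. The size is at most $16^d N^{2\ell} = N^{O(\sqrt{r})}$, and the running time is polynomial in this bound. We check the conditions of Lemma~\ref{lem:red}.

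\textbf{(Completeness)} Let $I$ be the planted clique. The event $R \subseteq I$ has probability $1/a = 1/b$, and it implies $I \subseteq \Gamma(R)$.

\textbf{(Soundness)} Except with probability $N^{2q} 2^{-q^2} \leq N^{-q}$, a graph from $\cG(N,1/2)$ has no two disjoint $q$-sets with all edges between them. Then every $q$-set $A$ has $|\Gamma(A)| < 2q$. For large $N$, both $\Pr[S \subseteq A] = \Pr[R \subseteq A]$ and $\Pr[A \subseteq B] = \Pr[R \subseteq \Gamma(A)]$ are thus at most
\[ (2q/N)^{\ell} = (2q/\kappa)^{\ell}/a \leq N^{-\delta \ell/2}/a \leq 8^{-d}/a. \qedhere \]
\end{proof}

\subsection{Choosing the Gap}

\begin{proof}[Proof of Theorem~\ref{thm:main} under the Strongish Planted Clique Hypothesis, and of Theorem~\ref{thm:rest}(d), (e)]
Given an $\alpha$-approximation algorithm with $\alpha(n) = o(\log n)$, apply Theorem~\ref{thm:pc} with $r = \lceil \alpha(N^{\log N}) \rceil = o(\log^2 N)$. The reduction takes time $N^{o(\log N)}$, so $n \leq N^{\log N}$ and $\alpha(n) \leq r$ for large $N$. The algorithm therefore solves $\delta$-Planted Clique. If it runs in polynomial time, the total time is $N^{o(\log N)}$, a contradiction.

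In (d) and (e) we have $r = O(1)$, so the reduction takes polynomial time. The total times are then $N^{O(1)}$ and $N^{o(\log N)}$ respectively, contradicting the corresponding hypotheses.
\end{proof}

\section{Conclusion and Discussion}
\label{sec:conclusion}

Theorems~\ref{thm:main} and~\ref{thm:rest} both reduce to estimating two containment probabilities. Bicliques survive only as the all-ones submatrices of Lemma~\ref{lem:learner}. We neither use nor reprove the reduction from general Biclique instances in~\cite{Man23}.

Theorem~\ref{thm:sat} remains useful without ETH. Suppose only that, for some $\mu$ and every $\gamma > 0$, $(1,1-\mu)$-Gap 3SAT has no randomized $O(2^{m^{1-\gamma}})$-time algorithm. This follows from the randomized form of the Satisfiability Hypothesis, also called Almost-ETH; see~\cite{MIT26} and the 2026 revision of~\cite{Man17}. For any constant $\eta \in (0,1)$, taking $r = \lceil m^{1-\eta} \rceil$ gives a reduction running in time $2^{O(m^{1-\eta/4})}$. Hence neither dimension has a polynomial-time $(\log n)^{1-\eta}$-approximation. The reduction of~\cite{Man23} has the same trade-off and gives this as well.

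We have not improved the exponent $1/3$ in Theorem~\ref{thm:rest}(b). In our proof it arises because the instance has size $2^{\Theta(pm)}$, while the matching lowers the containment probability only by a factor $2^{\Theta(p^2 m)}$. A reduction in which these two exponents were of the same order would raise $1/3$ to $1$.

\end{document}
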